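\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage[margin=1in]{geometry}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of an Omega theorem for Riesz sums]{A short proof of an Omega theorem for Riesz sums of a class of $L$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Roy, Sahoo and Vatwani recently proved an $\Omega$-theorem for the Riesz sums of Dirichlet series that satisfy a functional equation with several gamma factors. We give a short, self-contained proof of their theorem, including its one-sided cases, under weaker hypotheses. The resonance method is replaced by one application of the box principle. The Vorono\"i identity, the asymptotic expansion of its kernel and the Borel means are replaced by the leading term of Stirling's formula.
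\end{abstract}

\maketitle

\section{Introduction}

The remainders in the Dirichlet divisor problem and the Gauss circle problem,
\[
\Delta(x)=\sum_{n\le x}d(n)-x\log x-(2\gamma_0-1)x,
\qquad
P(x)=\sum_{n\le x}r(n)-\pi x,
\]
where $\gamma_0$ is Euler's constant, are expected to be $O(x^{1/4+\epsilon})$. Hardy \cite{Hardy} showed that neither is $O(x^{1/4})$, and much later work has asked how far they can exceed this size. The same question arises for Riesz sums, in which the $n$th term carries the weight $(x-n)^\rho$, and for the coefficients of any Dirichlet series with a functional equation.

Roy, Sahoo and Vatwani \cite{RSV} answer it with one general theorem. Roughly speaking, if the dual series has non-negative coefficients, then the normalized remainder is infinitely often at least a constant times the sum of any $O(\log x)$ of its Vorono\"i coefficients with comparable frequencies. The purpose of this paper is to prove their theorem simply. The proof has two steps.

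\begin{itemize}
\item \textbf{A smoothed Vorono\"i formula.} We integrate the remainder against a test function and apply the functional equation. To first order, the resulting quotient of gamma functions is the Mellin transform of a cosine. The main term is therefore evaluated exactly, and the error needs only a trivial estimate (Proposition \ref{prop:key}).

\item \textbf{Large values from the box principle.} A cosine series with non-negative coefficients is positive definite. Summing it over the differences of many points in one Dirichlet box produces a large value at once (Lemma \ref{lem:box}).
\end{itemize}

Beyond elementary analysis, we quote only Stirling's formula, the Phragm\'en--Lindel\"of principle, and Fourier and Mellin inversion. The whole proof is contained in Sections \ref{sec:prelim} and \ref{sec:proof}.

\section{Main results}

For $\rho\ge0$, the Riesz sum of a Dirichlet series $\sum a_n\lambda_n^{-s}$ is
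\[
A^\rho(x)=\frac1{\Gamma(\rho+1)}\sideset{}{'}\sum_{\lambda_n\le x}a_n(x-\lambda_n)^\rho,
\]
where a term with $\lambda_n=x$ is halved if $\rho=0$. For positive $g$, we write $f=\Omega(g)$ if $\limsup_{x\to\infty}|f|/g>0$. For real $f$, we write $f=\Omega_+(g)$ if $\limsup_{x\to\infty} f/g>0$, and $f=\Omega_-(g)$ if $-f=\Omega_+(g)$.

\subsection{Application to classical problems}

The bounds of \cite{RSV} for the Piltz divisor, circle, ellipse and sphere problems are obtained there by applying the general theorem to suitable sets of integers. Those deductions are unaffected by our proof, and we repeat only the shortest as an illustration. Let $r_3(n)$ count the representations of $n$ as a sum of three squares, and put
\[
P_{3,\rho}(x)=\frac1{\Gamma(\rho+1)}\sideset{}{'}\sum_{0\le n\le x}r_3(n)(x-n)^\rho-\frac{\pi^{3/2}x^{\rho+3/2}}{\Gamma(\rho+5/2)}.
\]

\begin{theorem}[{\cite[Theorem 2.4]{RSV}}]\label{thm:sphere}
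If $0\le\rho<1$, then $P_{3,\rho}(x)=\Omega\big(x^{(1+\rho)/2}(\log x)^{(1-\rho)/2}\big)$. For $\rho=0$ this holds with $\Omega_-$.
\end{theorem}

\subsection{The general framework}

We work in the class of \cite[Definition 2.6]{RSV}.

\begin{definition}\label{def:class}
Let $\phi(s)=\sum a_n\lambda_n^{-s}$ and $\psi(s)=\sum b_n\mu_n^{-s}$ be non-zero Dirichlet series with finite abscissae of absolute convergence $\sigma_a$ and $\sigma_b$, where $(\lambda_n)$ and $(\mu_n)$ are positive and increase strictly to infinity. Let $\delta,Q>0$, $|\omega'|=1$, and
\[
\Pi(s)=\prod_{j=1}^r\Gamma(\alpha_js+\beta_j),\qquad \alpha_j>0,\quad \Re\beta_j\ge0,\qquad A=\sum_{j=1}^r\alpha_j.
\]
The pair $\phi,\psi$ belongs to the class $\mathcal C$ if there is a function $\chi$, analytic outside a compact set, such that
\begin{equation}\label{eq:FE}
\chi(s)=
\begin{cases}
Q^s\,\Pi(s)\phi(s),&\Re s>\sigma_a,\\
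\omega'Q^{\delta-s}\,\overline{\Pi(\delta-\bar s)\psi(\delta-\bar s)},&\Re s<\delta-\sigma_b,
\end{cases}
\end{equation}
and such that in each strip $\sigma_1\le\Re s\le\sigma_2$ we have, for some $\vartheta<1$ and all large $|\Im s|$,
\begin{equation}\label{eq:growth}
\chi(s)\ll\exp\exp\Big(\frac{\vartheta\pi|s|}{\sigma_2-\sigma_1}\Big).
\end{equation}
\end{definition}

We continue $\phi$ by $\phi(s)=Q^{-s}\chi(s)/\Pi(s)$. Fix $a>\max\{0,\sigma_a,\sigma_b\}$ and a circle $C$ in the strip $\delta-a<\Re s<a$ that encloses all singularities of $\chi$, and all singularities of $\phi(s)\Gamma(s)$ in that strip. The main term and the remainder are
\[
Q_\rho(x)=\frac1{2\pi i}\int_C\frac{\phi(s)\Gamma(s)}{\Gamma(s+\rho+1)}x^{s+\rho}\,ds,
\qquad
E(x)=A^\rho(x)-Q_\rho(x).
\]
We assume throughout that
\begin{itemize}
\item[\textbf{H1)}] every $b_n$ is non-negative;
\item[\textbf{H2)}] every $\beta_j$ is real.
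\end{itemize}
Put
\[
\kappa=\frac\delta2+\frac\rho{2A}+\frac1{4A},\qquad
\theta=\delta+\rho-\kappa,\qquad
\mu=\frac12+\sum_{j=1}^r\Big(\beta_j-\frac12\Big),\qquad
\beta=-\pi(A\kappa+\mu).
\]

\begin{theorem}\label{thm:main}
Let $\phi,\psi\in\mathcal C$ satisfy \textup{H1} and \textup{H2}, and let $0\le\rho<(2\sigma_b-\delta)A-\frac12$. For each large $x$, let an index $N=N(x)$, a set
\[
\M_N\subseteq\big\{m:\ (1/2)^{2A}\mu_N\le\mu_m\le(3/2)^{2A}\mu_N\big\}
\]
and a number $G(N)>0$ be given, with
\begin{equation}\label{eq:dist}
\frac1{|\M_N|}\sum_{m\in\M_N}b_m\gg G(N).
\end{equation}
Suppose that, as $x\to\infty$,
\begin{enumerate}
\item $N\to\infty$;
\item $\mu_N\le x^{o(1)}$;
\item $g(x):=\mu_N^{-\kappa}|\M_N|G(N)\to\infty$;
\item $|\M_N|\ll\log x$.
\end{enumerate}
Then
\[
A^\rho(x)-Q_\rho(x)=\Omega\big(x^\theta g(x)\big).
\]
Moreover, $\Re\big(\overline{\omega'}(A^\rho(x)-Q_\rho(x))\big)$ is $\Omega_+(x^\theta g(x))$ if $\beta\equiv0\pmod{2\pi}$, and is $\Omega_-(x^\theta g(x))$ if $\beta\equiv\pi\pmod{2\pi}$.
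\end{theorem}

This contains the main theorem of \cite{RSV}, which is Theorem 2.7 there. The conclusions are identical, since the parameter $\gamma$ of that paper is $-\kappa$, and so $\beta=\pi(A\gamma-\mu)$. The hypotheses there are stronger in four ways. An asymptotic formula for $\sum_{\mu_n\le x}b_n$ is assumed, and so is a lower bound for $G(N)$. In (3), $g$ must be comparable to a function of a prescribed shape that tends to infinity. In (4), the requirement is $2^{|\M_N|}\le x^\epsilon$ for some $\epsilon<1/6$.

\section{Connections to earlier work}

\subsection{Comparison with the known proof}

The proof in \cite{RSV} starts from a Vorono\"i identity for Riesz sums of high order \cite{RSV2}. It lowers the order by repeated integration by parts against the weight $e^{-v}v^x$ and inserts an asymptotic expansion, to arbitrary order, of the kernel of the identity. The resulting integrals are treated in separate ranges by two lemmas of Szeg\H o. A theorem of Sourmelidis \cite{Sour}, proved by the resonance method, then supplies a large value, and a further asymptotic lemma removes the weight. None of these results is used here.

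For $\zeta(s)^k$ and $\rho=0$, Soundararajan \cite[Proposition 4]{Sound} takes a more direct route: he smooths, shifts the contour, applies the functional equation, and finishes by stationary phase. This is the closest model for Proposition \ref{prop:key}. We smooth additively in the variable $x^{1/(2A)}$, which makes the main term an exact Fourier transform and removes the need for stationary phase. The comparison of a gamma quotient with a single gamma function times a cosine is classical; see \cite{CN63}. We need only its first term.

\subsection{An overview of Omega results and Riesz smoothing}

Omega theorems for general functional equations were developed by Chandrasekharan and Narasimhan \cite{CN62}, Berndt \cite{Berndt} and Hafner \cite{Hafner}. Hafner applied Dirichlet's approximation theorem only to a set $\M$ of indices with large coefficients. Soundararajan \cite[Lemma 3]{Sound} controlled the remaining terms by positivity, after removing the phase by a convolution. We use both of these ideas of his.

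Soundararajan averages over the differences of a progression $t_0,2t_0,\dots,Lt_0$. This requires boxes of side $1/(6L)$ and lengthens the range by a factor $(6L)^{|\M|}$. Since $L$ must grow, it forces $|\M|=o(\log x)$. To reach $|\M|\asymp\log x$, as Theorem \ref{thm:main} requires, Sourmelidis \cite{Sour} and Mahatab \cite{Mahatab} replaced Dirichlet's theorem by resonators. Lamzouri \cite{Lamzouri} then gave a simpler resonator, together with a kernel that retains the phase.

Lemma \ref{lem:box} shows that the box principle already suffices. We average over the differences of points in a single box of side $1/6$, and these points need not form a progression. Summing a positive definite function over a difference set is a familiar device in the study of recurrence and van der Corput sets (compare \cite{KMF}). We have not seen it used in this way for the present problem.

\section{Preliminary lemmas}\label{sec:prelim}

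The upper bound on $\rho$ in Theorem \ref{thm:main} says that $\kappa<\sigma_b$, so $\kappa<a$. After decreasing $a$ slightly, which does not affect $C$ or $Q_\rho$, we may assume that $\delta-a\notin\Z$. The variables $s$ and $w$ will always be related by
\[
w=2A(\delta-\kappa-s).
\]
Thus the line $\Re s=\delta-a$ is the line $\Re w=\sigma$, where $\sigma:=2A(a-\kappa)>0$. We write $\int_{(c)}$ for an integral upwards along the line with real part $c$.

We use Stirling's formula in the form \cite[\S13.6]{WW}
\begin{equation}\label{eq:stirling}
\Gamma(z+b)=\sqrt{2\pi}\,z^{z+b-1/2}e^{-z}\big(1+O(1/|z|)\big)
\qquad(|z|\to\infty,\ |\arg z|\le\pi-\epsilon),
\end{equation}
uniformly for bounded $b$.

\begin{lemma}\label{lem:gamma}
There are constants $c_1,c_2>0$ such that, on the line $\Re w=\sigma$,
\[
H(w):=\frac{Q^{\delta-2s}}{2A}\,\frac{\Gamma(s)}{\Gamma(s+\rho+1)}\,\frac{\Pi(\delta-s)}{\Pi(s)}
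=c_1c_2^{-w}\,\Gamma(w)\cos\Big(\frac{\pi w}2+\beta\Big)+O\big(|w|^{\sigma-3/2}\big).
\]
\end{lemma}

\begin{proof}
Both $H$ and the main term are continuous on the line and commute with complex conjugation, so it is enough to let $\Im w\to+\infty$. Write $U_1\approx U_2$ if $U_1/U_2=c\,(c')^{w}(1+O(1/|w|))$ for some constants $c,c'>0$. For $\alpha>0$ and real $b$, formula \eqref{eq:stirling} gives
\[
\Gamma(\alpha w+b)\approx w^{\alpha w+b-1/2},\qquad
\Gamma(-\alpha w+b)\approx(e^{-i\pi}w)^{-\alpha w+b-1/2}.
\]
Hence
\[
H(w)\approx(e^{-i\pi}w)^{-\rho-1}\prod_{j=1}^r w^{\alpha_j(\delta-2s)}e^{i\pi(\alpha_js+\beta_j-1/2)}
=w^{A(\delta-2s)-\rho-1}\,e^{i\pi(As+\rho+1/2+\mu)}.
\]
Since $A(2\kappa-\delta)=\rho+\frac12$, we have $A(\delta-2s)=w+\rho+\frac12$ and $As+\rho+\frac12=A\kappa-\frac w2$. Therefore
\[
H(w)\approx w^{w-1/2}e^{-i(\pi w/2+\beta)}\approx\Gamma(w)\cos\Big(\frac{\pi w}2+\beta\Big).
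\]
The last expression is $O(|w|^{\sigma-1/2})$, and the lemma follows.
\end{proof}

\begin{lemma}\label{lem:growth}
In the strip $\delta-a\le\Re s\le a$, the function $\phi(s)$ grows at most polynomially as $|\Im s|\to\infty$.
\end{lemma}

\begin{proof}
It is bounded on the right edge, and polynomially bounded on the left edge by \eqref{eq:FE} and \eqref{eq:stirling}. Inside the strip $1/\Pi(s)\ll e^{O(|s|)}$, so $\phi$ satisfies \eqref{eq:growth} with a slightly larger $\vartheta<1$. This is the growth allowed by the Phragm\'en--Lindel\"of principle for a half-strip \cite[\S5.65]{Titchmarsh}, which we apply to $\phi(s)/s^k$ for a large integer $k$.
\end{proof}

For $\varphi\in C_c^\infty(0,\infty)$, put $\widetilde\varphi(w)=\int_0^\infty\varphi(u)u^{-w}\,du$. This function is entire. For $\Im w\ne0$ and every integer $B\ge0$, integration by parts gives
\begin{equation}\label{eq:parts}
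|\widetilde\varphi(w)|\le|\Im w|^{-B}\int_0^\infty|\varphi^{(B)}(u)|\,u^{B-\Re w}\,du.
\end{equation}

\begin{lemma}\label{lem:mellin}
If $h^*(w)=\int_0^\infty h(u)u^{w-1}\,du$ converges absolutely for $\Re w=c$, then
\begin{equation}\label{eq:parseval}
\int_0^\infty h(u)\varphi(u)\,du=\frac1{2\pi i}\int_{(c)}h^*(w)\widetilde\varphi(w)\,dw.
\end{equation}
Also, for $\nu>0$,
\begin{equation}\label{eq:cos}
\int_0^\infty\cos(\nu u+\beta)\varphi(u)\,du=\frac1{2\pi i}\int_{(\sigma)}\nu^{-w}\,\Gamma(w)\cos\Big(\frac{\pi w}2+\beta\Big)\widetilde\varphi(w)\,dw.
\end{equation}
\end{lemma}

\begin{proof}
For \eqref{eq:parseval}, insert the inversion formula $\varphi(u)=\frac1{2\pi i}\int_{(c)}\widetilde\varphi(w)u^{w-1}\,dw$ and interchange the integrals. Now take $c=\sigma$ and $h(u)=e^{-zu}$, where $|z|=\nu$ and $\Re z>0$. Then $h^*(w)=\Gamma(w)z^{-w}\ll_\nu|w|^{\sigma-1/2}$ uniformly in $z$. By \eqref{eq:parts} and dominated convergence we may let $z\to\pm i\nu$. Multiplying the two limits by $\frac12e^{\mp i\beta}$ and adding gives \eqref{eq:cos}.
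\end{proof}

The next lemma takes the place of the resonance method.

\begin{lemma}\label{lem:box}
Let $F(t)=\sum_np_n\cos(\nu_nt)$, where $\nu_n\in\R$, $p_n\ge0$ and $\sum_np_n<\infty$. For every finite set $\M$ of indices and every integer $J\ge2$, there is $t\in[J,6^{|\M|}J^2]$ such that
\[
F(t)\ge\frac12\sum_{m\in\M}p_m-\frac{F(0)}{J-1}.
\]
\end{lemma}

\begin{proof}
Cut the unit circle into six equal arcs. Sort the $6^{|\M|}J$ numbers $t=J,2J,\dots,6^{|\M|}J^2$ into $6^{|\M|}$ classes, according to the arcs that contain $e^{i\nu_mt}$ for $m\in\M$. Some class contains $J$ distinct numbers $t_1,\dots,t_J$. Then $\cos(\nu_m(t_j-t_k))\ge\frac12$ for all $m\in\M$ and all $j,k$, so
\[
\sum_{j,k=1}^JF(t_j-t_k)=\sum_np_n\Big|\sum_{j=1}^Je^{i\nu_nt_j}\Big|^2\ge\frac{J^2}2\sum_{m\in\M}p_m.
\]
The terms with $j=k$ contribute $JF(0)$. Hence the largest of the other $J(J-1)$ terms satisfies the stated bound. As $F$ is even, we may take $t=|t_j-t_k|$ for that term.
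\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection{A key proposition}

Define the normalized remainder, the coefficients and the frequencies by
\[
f(u)=\overline{\omega'}\,u^{-2A\theta}E(u^{2A}),\qquad
d_n=c_1b_n\mu_n^{-\kappa},\qquad
\nu_n=c_2\mu_n^{1/(2A)}.
\]
Fix an integer $B>\sigma$, and put $\eta=\frac12\min\{1,\sigma\}$. Since $\kappa+\sigma/(2A)=a>\sigma_b$, we have
\begin{equation}\label{eq:conv}
\sum_nd_n\nu_n^{-B}\ll\sum_nd_n\nu_n^{-\sigma}<\infty.
\end{equation}
Fix also a smooth function $U:\R\to[0,1]$ that is supported in $[\frac12,2]$ and equals $1$ on $[\frac34,\frac54]$.

\begin{proposition}\label{prop:key}
Let $K$ be a fixed real Schwartz function, and write $\widehat K(\xi)=\int_\R K(v)e^{i\xi v}\,dv$. For $t,V\ge1$, put
\[
k(u)=VK\big(V(u-t)\big),\qquad\varphi(u)=U(u/t)k(u).
\]
Then, uniformly in $t$ and $V$,
\[
\int_0^\infty f(u)\varphi(u)\,du=\sum_nd_n\Re\Big(e^{i(\nu_nt+\beta)}\widehat K(\nu_n/V)\Big)+O\big(V^Bt^{-\eta}\big).
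\]
\end{proposition}

\begin{proof}
Let $h(u)=u^{-2A\theta}A^\rho(u^{2A})$. For $\Re s=a$, the beta integral gives, with absolute convergence,
\[
h^*(w)=\frac1{2A}\int_0^\infty A^\rho(x)x^{-s-\rho-1}\,dx=\frac1{2A}\,\frac{\phi(s)\Gamma(s)}{\Gamma(s+\rho+1)}.
\]
We apply \eqref{eq:parseval} to $h$. The contribution of $Q_\rho$ comes directly from its definition, because $u^{2A(s+\rho-\theta)}=u^{-w}$. Thus
\[
\int_0^\infty f(u)\varphi(u)\,du=\frac{\overline{\omega'}}{2\pi i}\Big(\int_{(a)}-\int_C\Big)\frac{\phi(s)\Gamma(s)}{\Gamma(s+\rho+1)}\,\widetilde\varphi(w)\,ds.
\]
By Cauchy's theorem, Lemma \ref{lem:growth} and \eqref{eq:parts}, the two contours may be replaced by the line $\Re s=\delta-a$. On this line \eqref{eq:FE}, H1 and H2 give $\overline{\omega'}\phi(s)=Q^{\delta-2s}\psi(\delta-s)\Pi(\delta-s)/\Pi(s)$, and the series for $\psi(\delta-s)$ converges absolutely. Hence
\[
\int_0^\infty f(u)\varphi(u)\,du=\sum_nb_n\mu_n^{-\kappa}\,\frac1{2\pi i}\int_{(\sigma)}\mu_n^{-w/(2A)}H(w)\widetilde\varphi(w)\,dw.
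\]
Lemma \ref{lem:gamma}, \eqref{eq:cos} and \eqref{eq:conv} now give
\begin{equation}\label{eq:weak}
\int_0^\infty f(u)\varphi(u)\,du=L(\varphi)+O\Big(\int_{(\sigma)}|w|^{\sigma-3/2}|\widetilde\varphi(w)|\,|dw|\Big),
\end{equation}
where
\[
L(\varphi):=\sum_nd_n\int_\R\cos(\nu_nu+\beta)\varphi(u)\,du.
\]
The main term in the proposition is exactly $L(k)$. It remains to bound $L(k-\varphi)$ and the error in \eqref{eq:weak}.

For $0\le j\le B$ we have $\|k^{(j)}\|_1\ll V^j$, and the range $|u-t|\ge t/4$ contributes $O(V^j/t)$ to this norm. By Leibniz's rule,
\[
\|\varphi\|_1+\|\varphi^{(B)}\|_1\ll V^B,\qquad\|(k-\varphi)^{(B)}\|_1\ll V^B/t.
\]
Integrating by parts $B$ times in each term of $L(k-\varphi)$ and using \eqref{eq:conv}, we obtain $L(k-\varphi)\ll V^B/t$.

Next, $\varphi$ is supported in $[t/2,2t]$, so \eqref{eq:parts} and the trivial bound give
\[
\widetilde\varphi(\sigma+i\tau)\ll V^Bt^{-\sigma}\min\{1,(t/|\tau|)^B\}.
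\]
Since $\eta\le\frac12$ and $0<\sigma-\eta<B$, the error in \eqref{eq:weak} is
\[
\ll V^Bt^{-\sigma}\int_\R(1+|\tau|)^{\sigma-\eta-1}\min\{1,(t/|\tau|)^B\}\,d\tau\ll V^Bt^{-\eta}.\qedhere
\]
\end{proof}

\subsection{Deducing Theorem \ref{thm:main} from Proposition \ref{prop:key}}

We first choose $K$ so as to cancel the phase. If $\beta\in\pi\Z$, let $W(\xi)=e^{-\xi^2}$. Otherwise, let $W\in C_c^\infty(0,\infty)$ be non-negative, and positive on $[\frac12,\frac32]$. In either case the formulae
\[
\widehat K(\xi)=e^{-i\beta}W(\xi),\qquad\widehat K(-\xi)=e^{i\beta}W(\xi)\qquad(\xi\ge0)
\]
define a real Schwartz function $K$. When $\beta\in\pi\Z$, the function $K\cos\beta$ is a positive Gaussian.

Let $x$ be large and take $V=\nu_N$. Conditions (1) and (2) give $1\le V\le x^{o(1)}$. Proposition \ref{prop:key} becomes
\begin{equation}\label{eq:F}
\int_0^\infty f(u)\varphi(u)\,du=F(t)+O(V^Bt^{-\eta}),
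\qquad F(t)=\sum_np_n\cos(\nu_nt),
\end{equation}
where $p_n=d_nW(\nu_n/V)\ge0$. For $m\in\M_N$ we have $\nu_m/V\in[\frac12,\frac32]$, so $p_m\gg b_m\mu_N^{-\kappa}$. Also $W(\xi)\ll\xi^{-B}$ for $\xi>0$. Hence \eqref{eq:dist} and \eqref{eq:conv} give
\begin{equation}\label{eq:size}
g(x)\ll\sum_{m\in\M_N}p_m\le F(0)\ll V^B\le x^{o(1)}.
\end{equation}

Put $J=\lfloor x^{1/(8A)}\rfloor$. Let $\M$ consist of the $\lfloor\log J/\log6\rfloor$ indices in $\M_N$ with the largest $p_m$, or of all of $\M_N$ if it has fewer elements. By condition (4) we have $|\M|\gg|\M_N|$, and therefore $\sum_{m\in\M}p_m\gg g(x)$. As $6^{|\M|}\le J$, Lemma \ref{lem:box} provides $t\in[J,J^3]$ with
\[
F(t)\ge\frac12\sum_{m\in\M}p_m-\frac{F(0)}{J-1}.
\]
By \eqref{eq:size}, both $F(0)/(J-1)$ and $V^Bt^{-\eta}$ are $o(1)$, whereas $g(x)\to\infty$. For this $t$, then, \eqref{eq:F} yields
\[
\int_0^\infty\Re f(u)\,\varphi(u)\,du\ge c\,g(x),
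\]
with $c>0$ independent of $x$.

Now $\|\varphi\|_1\le\|K\|_1$, and $\varphi$ is supported in $[J/2,2J^3]$, where $x^{1/5}\le u^{2A}\le x$. So for every large $x$ there is $y=u^{2A}\in[x^{1/5},x]$ with
\begin{equation}\label{eq:local}
|E(y)|\ge c'y^\theta g(x),\qquad c'=\frac{c}{2\|K\|_1}.
\end{equation}
If $\beta\in\pi\Z$, then $\varphi\cos\beta\ge0$, so we may choose $y$ with
\begin{equation}\label{eq:signed}
\cos\beta\cdot\Re\big(\overline{\omega'}E(y)\big)\ge c'y^\theta g(x).
\end{equation}

Finally we replace $g(x)$ by $g(y)$. By \eqref{eq:size} there is $x_0$ such that $g$ is bounded on every interval $[x_0,x_1]$. Choose $x$ in this interval with $g(x)\ge\frac12\sup_{[x_0,x_1]}g$, and let $x_1\to\infty$. Then $g(x)\to\infty$ by condition (3), so $x\to\infty$ and $y\to\infty$. Eventually $y\in[x_0,x_1]$, and hence $g(x)\ge\frac12g(y)$. The three assertions of the theorem now follow from \eqref{eq:local} and \eqref{eq:signed}. \qed

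\section{The sphere problem: Proof of Theorem \ref{thm:sphere}}

Take $\phi(s)=\psi(s)=\sum_{n\ge1}r_3(n)n^{-s}$. The function $\pi^{-s}\Gamma(s)\phi(s)$ is invariant under $s\mapsto\frac32-s$, and its poles at $\frac32$ and $0$ give $E=P_{3,\rho}$. Here
\[
A=\omega'=1,\qquad\delta=\sigma_b=\tfrac32,\qquad\mu=0,\qquad\kappa=1+\tfrac\rho2,\qquad\theta=\tfrac{1+\rho}2.
\]
Let $N=\lfloor\log x\rfloor$, and let $\M_N$ consist of all integers in $[N/4,9N/4]$. Since $\sum_{n\le y}r_3(n)\sim\frac{4\pi}3y^{3/2}$, condition \eqref{eq:dist} holds with $G(N)=N^{1/2}$. Then $g(x)\asymp(\log x)^{(1-\rho)/2}$, and Theorem \ref{thm:main} applies for $0\le\rho<1$. For $\rho=0$ we have $\beta=-\pi$, which gives the $\Omega_-$ bound. \qed

\section{Concluding remarks}

The proof also locates the large values: by \eqref{eq:local}, one occurs in every interval $[x^{1/5},x]$ with $x$ large.

For $\rho=0$, Lamzouri \cite{Lamzouri} has obtained sharper, signed bounds in the divisor and circle problems, and Karak and Mahatab \cite{KM} have extended his method to the Piltz problem over number fields. Their signed bounds use sets of indices that are not confined to one range $\mu_m\asymp\mu_N$, together with counting theorems for the largest coefficients. They lie outside the scope of Theorem \ref{thm:main}, and we do not reprove them here.

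\begin{thebibliography}{99}

\bibitem{Berndt} B. C. Berndt, \emph{On the average order of a class of arithmetical functions, I}, J. Number Theory \textbf{3} (1971), 184--203.

\bibitem{CN62} K. Chandrasekharan and R. Narasimhan, \emph{Functional equations with multiple gamma factors and the average order of arithmetical functions}, Ann. of Math. (2) \textbf{76} (1962), 93--136.

\bibitem{CN63} K. Chandrasekharan and R. Narasimhan, \emph{The approximate functional equation for a class of zeta-functions}, Math. Ann. \textbf{152} (1963), 30--64.

\bibitem{Hafner} J. L. Hafner, \emph{On the average order of a class of arithmetical functions}, J. Number Theory \textbf{15} (1982), 36--76.

\bibitem{Hardy} G. H. Hardy, \emph{On Dirichlet's divisor problem}, Proc. London Math. Soc. (2) \textbf{15} (1916), 1--25.

\bibitem{KMF} T. Kamae and M. Mend\`es France, \emph{Van der Corput's difference theorem}, Israel J. Math. \textbf{31} (1978), 335--342.

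\bibitem{KM} N. Karak and K. Mahatab, \emph{Omega bounds for the Piltz divisor problem}, arXiv:2609.33820.

\bibitem{Lamzouri} Y. Lamzouri, \emph{Sharp omega results for the divisor and circle problems}, arXiv:2605.21476.

\bibitem{Mahatab} K. Mahatab, \emph{Omega results for the divisor and circle problems using the resonance method}, arXiv:2504.17032.

\bibitem{RSV2} A. Roy, J. Sahoo and A. Vatwani, \emph{Equivalence between the functional equation and Vorono\"i-type summation identities for a class of $L$-functions}, arXiv:2604.02803.

\bibitem{RSV} A. Roy, J. Sahoo and A. Vatwani, \emph{Improved Omega results for Riesz sums of a class of $L$-functions}, arXiv:2611.28981.

\bibitem{Sound} K. Soundararajan, \emph{Omega results for the divisor and circle problems}, Int. Math. Res. Not. (2003), no. 36, 1987--1998. Numbering as in arXiv:math/0302010.

\bibitem{Sour} A. Sourmelidis, \emph{An additive application of the resonance method}, Mathematika \textbf{72} (2026), no. 3, e70106.

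\bibitem{Titchmarsh} E. C. Titchmarsh, \emph{The Theory of Functions}, 2nd ed., Oxford University Press, 1939.

\bibitem{WW} E. T. Whittaker and G. N. Watson, \emph{A Course of Modern Analysis}, 4th ed., Cambridge University Press, 1927.

\end{thebibliography}

\end{document}
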